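# The Scott complexities of scattered linear orders of each Hausdorff rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvir and Rossegger proved that a countable scattered linear order of Hausdorff rank $\alpha$ has a $d\text{-}\Sigma_{2\alpha+1}$ Scott sentence. We determine, for every $\alpha$, exactly which Scott complexities occur in rank $\alpha$. In particular, $\Sigma_\beta$ is the complexity of a scattered order if and only if $\beta\ge5$ is a successor ordinal not of the form $\lambda+2$ with $\lambda$ a limit. This answers a question of Gonzalez, Harrison-Trainor and Ho. We also show that the Alvir–Rossegger sentence can be chosen computable whenever the order is computable.

## 1. Introduction

All structures and ordinals are countable, and $\lambda$ always denotes a nonzero limit ordinal. The *Scott complexity* $\mathrm{SC}(A)$ is the least of the classes $\Sigma_\beta,\Pi_\beta,d\text{-}\Sigma_\beta$ of $L_{\omega_1\omega}$ that contains a Scott sentence for $A$. As in [AR], the *Hausdorff rank* $r(L)$ of a scattered order is the least $\alpha$ for which the $\alpha$-th iterated finite condensation of $L$ is finite. We write $\zeta$ for the order type of $\mathbb Z$.

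### Previous results

Alvir and Rossegger [AR] proved that every order of rank $\alpha$ has a $d\text{-}\Sigma_{2\alpha+1}$ Scott sentence. In rank $1$ they obtained a computable such sentence, and showed that the complexities are exactly $\Pi_3$ and $d\text{-}\Sigma_3$. We will use the following known examples.

* **(K1)** For $\delta\ge1$, the rank $\delta$ orders $\omega^\delta$ and $\omega^\delta\cdot2$ have complexities $\Pi_{2\delta+1}$ and $d\text{-}\Sigma_{2\delta+1}$ (Ash [A]; see [AR, §3]).
* **(K2)** An order $\sum_{n\in\omega}(n+\zeta^{\delta_n})$, for suitable $\delta_n<\lambda$, has complexity $\Pi_\lambda$ (Gonzalez and Rossegger [GR, Proposition 3.10]).
* **(K3)** An order $\sum_{n\in\mathbb Z}(1+\omega^{\delta_n}+1+\zeta)$, for suitable $\delta_n<\lambda$, has complexity $\Sigma_{\lambda+1}$ (Gonzalez, Harrison-Trainor and Ho [GHH, Theorem 4.1 and Corollary 1.5]).

The orders in (K2) and (K3) have rank at most $\lambda$, being $\omega$- or $\zeta$-sums of orders of smaller rank. Frolov and Zubkov [FZ] studied the related question of levels of effective categoricity in a given rank. Their examples give $\Pi$ Scott sentences below the general bound (see [AR, §3]).

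Among all linear orders, $\Sigma_\beta$ occurs for every successor $\beta\ge4$ [GR, GHH]. For scattered orders, [GHH] excludes $\Sigma_4$ and asks in Question 1 whether any $\Sigma_\beta$ other than $\Sigma_{\lambda+1}$ occurs. To my knowledge this has remained open.

### New results

**Theorem A.** *Let $\alpha\ge2$. The Scott complexities of scattered linear orders of Hausdorff rank $\alpha$ are exactly:*

1. *$\Pi_\beta$ for $4\le\beta\le2\alpha+1$;*
2. *$d\text{-}\Sigma_\beta$ for successor $\beta$ with $4\le\beta\le2\alpha+1$;*
3. *$\Sigma_\beta$ for successor $\beta$ with $5\le\beta\le2\alpha+1$ and $\beta$ not of the form $\lambda+2$.*

*Each is attained by $2^{\aleph_0}$ non-isomorphic orders of rank $\alpha$.*

The gaps in (3) come from an upper bound that does not depend on the rank.

**Theorem B.** *A scattered linear order with a $\Sigma_{\lambda+2}$ Scott sentence has a $d\text{-}\Sigma_{\lambda+1}$ Scott sentence.*

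We also extend the effective bound of [AR] from rank $1$ to all ranks. The proof does not use their theorem.

**Theorem C.** *An $X$-computable scattered linear order of rank $\alpha$ has an $X$-computable $d\text{-}\Sigma_{2\alpha+1}$ Scott sentence.*

## 2. Preliminaries

**Blocks.** Let $\sim_0$ be equality. For $\rho>0$, let $x\sim_\rho y$ if, for some $\varepsilon<\rho$, the closed interval between $x$ and $y$ meets only finitely many $\sim_\varepsilon$-classes. The classes of $\sim_\rho$ are convex and are called *$\rho$-blocks*. Thus $r(L)$ is the least $\alpha$ with $L/{\sim_\alpha}$ finite.

The relation $\sim_\rho$ of a convex suborder is the restriction of that of $L$. Also $(L/{\sim_\delta})/{\sim_\rho}\cong L/{\sim_{\delta+\rho}}$, and the rank of a finite sum is the maximum of the ranks. By induction, $\sim_\rho$ is defined in all linear orders by one $\Sigma_{2\rho}$ formula.

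**Scott sentences.** For $\beta\ge1$, write $\mathrm{SR}(A)\le\beta$ if the automorphism orbit of every tuple in $A$ is $\Sigma_\beta$-definable without parameters. We use the following standard results.

* **(S1)** $A$ has a $\Pi_{\beta+1}$ Scott sentence iff $\mathrm{SR}(A)\le\beta$. It has a $\Sigma_{\beta+2}$ Scott sentence iff $\mathrm{SR}(A,\bar p)\le\beta$ for some tuple $\bar p$ [Mo15].
* **(S2)** If $A$ has both a $\Sigma_{\beta+1}$ and a $\Pi_{\beta+1}$ Scott sentence, it has a $d\text{-}\Sigma_\beta$ one [Mi, AKM].
* **(S3)** $\mathrm{SC}(A)$ exists. It can be $\Sigma_\beta$ or $d\text{-}\Sigma_\beta$ only for successor $\beta$ [AGHT].
* **(S4)** An isomorphism-invariant $\boldsymbol\Sigma^0_\beta$ (or $\boldsymbol\Pi^0_\beta$) set of structures on $\omega$ is defined by a $\Sigma_\beta$ (or $\Pi_\beta$) sentence [V].

The next lemma is essentially known; compare [GM, §3].

**Lemma 2.1.**

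(a) *Let $X,Y$ be linear orders with finitely many named points. Let $I$ be an infinite linear order such that $X+M+Y\cong X+I+Y$ implies $M\cong I$. Let $\Gamma$ be $\Sigma_\beta$ or $\Pi_\beta$, with $\beta\ge3$. If $X+I+Y$ has a $\Gamma$ Scott sentence, so does $I$.*

(b) *Suppose $\beta\ge2$, $\mathrm{SR}(L,\bar p)\le\beta$, and the interval $I=(a,b)$ of $L$ contains no point of $\bar p$. Then $\mathrm{SR}(I)\le\beta$.*

*Proof.* (a) The map $M\mapsto X+M+Y$ is continuous on orders with domain $\omega$. Apply (S4), and conjoin the $\Pi_2$ sentence saying that the domain is infinite.

(b) This is trivial for finite $I$. Otherwise note that $\mathrm{SR}(L,\bar p,a,b)\le\beta$, and apply (S1) and (a). ∎

**Words and back-and-forth relations.** A *word* is a possibly empty linear order in which each point carries one positive integer, its *letter*. Letters are given by unary predicates. The one-point word with letter $n$ is $\langle n\rangle$. A *subword* is any substructure, and a *factor* is a convex one.

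Write $(A,\bar a)\le_0(B,\bar b)$ if the tuples satisfy the same atomic formulas. For $\gamma>0$, write $(A,\bar a)\le_\gamma(B,\bar b)$ if for every $\beta<\gamma$ and $\bar d\in B$ there is $\bar c\in A$ with $(B,\bar b\bar d)\le_\beta(A,\bar a\bar c)$. Let $\equiv_\gamma$ mean $\le_\gamma$ in both directions. Note that $\le_{\gamma+1}$ implies $\equiv_\gamma$.

If $(A,\bar a)\le_\gamma(B,\bar b)$, every $\Pi_\gamma$ formula true of $\bar a$ is true of $\bar b$. For linear orders the converse also holds [AK, Chapter 15]. We use the following facts about orders and words without comment.

* The relations $\le_\gamma$ are preserved by finite sums, with or without distinguished tuples.
* For increasing tuples with the same letters, $(A,\bar a)\le_\gamma(B,\bar b)$ iff $A_i\le_\gamma B_i$ for all the corresponding open intervals cut out by the tuples.
* $A\le_1B$ iff every finite substructure of $B$ embeds in $A$.

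## 3. Proof of Theorem C

Regard a pair $(A,B)$ of arbitrary linear orders as a two-sorted structure. For $x\in A$ and $y\in B$, let $E_\rho(x,y)$ mean that the $\rho$-blocks of $x$ and $y$ are isomorphic.

**Lemma 3.1.** *$E_\rho$ is defined, in all pairs $(A,B)$, by a disjunction of at most four $d\text{-}\Sigma_{2\rho+1}$ formulas. For fixed $(A,x)$, one of the disjuncts defines it for all $(B,y)$. The formulas are obtained effectively from a notation for $\rho$.*

*Proof.* $E_0$ is always true. Suppose we have the formula for $E_\rho$. In particular $E_\rho$ is $\Pi_{2\rho+2}$.

For $k\in\mathbb Z$, let $D^k_\rho(x,u)$ say that the $\rho$-block of $u$ is exactly $k$ steps to the right of that of $x$. The statement "$[x,u]$ meets at least $m$ $\rho$-blocks" is $\Sigma_{2\rho+1}$, so $D^k_\rho$ is $\Sigma_{2\rho+2}$. Put $I_\rho(x)=\{k:\exists u\,D_\rho^k(x,u)\}$. Each statement $k\in I_\rho(x)$ is $\Sigma_{2\rho+2}$. The formula
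$$C_\rho(x,y):\quad\bigwedge_{k\in\mathbb Z}\forall u\,\forall v\,\bigl(D^k_\rho(x,u)\wedge D^k_\rho(y,v)\to E_\rho(u,v)\bigr)$$
is $\Pi_{2\rho+2}$.

*Successor step.* Write $\sim$ for $\sim_{\rho+1}$. Let $\theta(z)$ be a finite Boolean combination of statements $k\in I_\rho(z)$. The following formulas are $\Sigma_{2\rho+3}$:
$$F(x):\ \exists x'\sim x\ \,(-1\notin I_\rho(x')),\qquad T(x):\ \exists x'\sim x\ \,(1\notin I_\rho(x')),$$
$$G[\theta](x,y):\ \exists x'\sim x\ \exists y'\sim y\ \,\bigl(\theta(x')\wedge\theta(y')\wedge C_\rho(x',y')\bigr).$$
The $\rho$-blocks within a $(\rho+1)$-block are arranged in type $\zeta$, $\omega$, $\omega^*$, or a finite type. Each formula below says that $E_{\rho+1}(x,y)$ holds and that the arrangement has the indicated type.

* Type $\zeta$: $\ G[\text{true}]\wedge\neg F(x)\wedge\neg F(y)\wedge\neg T(x)\wedge\neg T(y)$.
* Type $\omega$: $\ G[-1\notin I_\rho]\wedge\neg T(x)\wedge\neg T(y)$.
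* Type $\omega^*$: $\ G[1\notin I_\rho]\wedge\neg F(x)\wedge\neg F(y)$.
* Finite type: $\ \bigvee_{n\ge0}G[-1\notin I_\rho\wedge n\in I_\rho\wedge n+1\notin I_\rho]$.

Each is $d\text{-}\Sigma_{2\rho+3}$, and $(A,x)$ determines which one applies.

*Limit step.* The $\lambda$-block of $x$ is the disjoint union of $\{x\}$ and the sets $\{u:D^k_\rho(x,u)\}$ for $\rho<\lambda$ and $0\ne k\in I_\rho(x)$. The relative order of these sets depends only on their indices $(\rho,k)$. Hence $E_\lambda(x,y)$ is equivalent to the $\Sigma_{\lambda+1}$ formula
$$\exists y'\sim_\lambda y\ \bigwedge_{\rho<\lambda}\bigl(I_\rho(x)=I_\rho(y')\wedge C_\rho(x,y')\bigr).$$

The whole construction is an effective transfinite recursion. ∎

Now let $L$ be $X$-computable of rank $\alpha$. Then $\alpha$ is an $X$-computable ordinal ([N]; see also [AR, end of §2]). Choose representatives $x_1<\dots<x_n$ of the $\alpha$-blocks of $L$.

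In the appropriate disjunct of $E_\alpha(x_i,y)$, replace quantifiers over $A=L$ by conjunctions and disjunctions over the elements of $L$. Replace atomic statements about $L$ by their truth values. This gives $X$-computable formulas $\sigma_i\in\Sigma_{2\alpha+1}$ and $\pi_i\in\Pi_{2\alpha+1}$ such that $\sigma_i(y)\wedge\pi_i(y)$ says that the $\alpha$-block of $y$ is isomorphic to that of $x_i$.

Let $J_m(\bar y)$ be the $\Pi_{2\alpha}$ formula saying that $y_1<\dots<y_m$ lie in distinct $\alpha$-blocks. The axioms of linear orders, together with
$$\exists\bar y\Bigl(J_n(\bar y)\wedge\bigwedge_i\sigma_i(y_i)\Bigr)\ \wedge\ \forall\bar y\Bigl(J_n(\bar y)\to\bigwedge_i\pi_i(y_i)\Bigr)\ \wedge\ \neg\exists\bar z\,J_{n+1}(\bar z),$$
form the required Scott sentence. ∎

## 4. Complexities that do not occur

### 4.1. The bottom of the range

**Lemma 4.1.** *If $X$ has no last element, then $\omega\le_2\omega+X$ and $\omega+X\le_3\omega$. For every $X$, we have $\omega+X+\omega^*\le_3\omega+\omega^*$.*

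*Proof.* A tuple in $\omega+X$ has an infinite last interval. Answer it by an initial segment of $\omega$, for which all other intervals are empty. This shows $\omega\le_2\omega+X$.

Similarly, a tuple in $\omega+X+\omega^*$ has some infinite interval. Answer it by the tuple in $\omega+\omega^*$ for which all the other intervals are empty. This shows $\omega+\omega^*\le_2\omega+X+\omega^*$.

For both $\le_3$ statements, answer each tuple by itself and use these two relations. ∎

The following is close to results in [Mc] and [GHH]. We include a proof.

**Proposition 4.2.** *A scattered order $L$ with $r(L)\ge2$ has no $\Sigma_4$ Scott sentence.*

*Proof.* Otherwise $\mathrm{SR}(L,\bar p)\le2$ for some $\bar p$. One of the intervals $K$ cut out by $\bar p$ has infinitely many $1$-blocks. Since $K/{\sim_1}$ is infinite and scattered, it has at least three pairs $B<B'$ of adjacent blocks. In each pair, $B$ has no last element or $B'$ has no first element. By symmetry, assume there are two such pairs $(B_1,B_1')$ and $(B_2,B_2')$ where $B_1<B_2$ and neither $B_1$ nor $B_2$ has a last element.

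Choose $a\in B_1$ and $b\in B_2'$, taking $b$ to be the first element of $B_2'$ if there is one. Then $(a,b)$ has the form $\omega+X$ or $\omega+X+\omega^*$, with $X$ nonempty and without a last element. By Lemma 2.1 it has a $\Pi_3$ Scott sentence. By Lemma 4.1 it is therefore isomorphic to $\omega$ or $\omega+\omega^*$. This is impossible, since a point of $X$ has infinitely many points on each side. ∎

### 4.2. Proof of Theorem B

We use the symmetric back-and-forth relations $\approx_\gamma$. Let $\approx_0$ be $\equiv_0$. For $\gamma>0$, two structures with distinguished tuples are $\approx_\gamma$-related if, for each $\beta<\gamma$, every further tuple on either side has a $\approx_\beta$-match on the other side. These are equivalence relations, and they respect sums and cutting into intervals just as $\le_\gamma$ does.

By induction, $\equiv_{2\gamma}$ implies $\approx_\gamma$, and $\approx_\gamma$ implies $\equiv_\gamma$. So for linear orders, $\approx_\lambda$ means agreement on all formulas of level below $\lambda$.

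The key tool is a back-and-forth form of Lindenbaum's theorem that $Y\cong D+Y+C$ implies $Y\cong D+Y\cong Y+C$. The classical theorem was used in Scott analysis in [GM].

**Lemma 4.3.** *For linear orders, if $Y\approx_\gamma D+Y+C$, then $Y\approx_\gamma D+Y$ and $Y\approx_\gamma Y+C$.*

*Proof.* We use induction on $\gamma$, the case $0$ being trivial. Fix $\beta<\gamma$. In this proof "match" refers to $\approx_\beta$.

We first show that every tuple in $Y+C$ has a match in $Y$. Let the tuple consist of $b_1<\dots<b_n$ in $Y$ and $c_1<\dots<c_m$ in $C$, where $n,m\ge0$. These points cut $Y$ into $Y_0,\dots,Y_n$ and $C$ into $C_0,\dots,C_m$. Regard the tuple as lying in $D+Y+C$, and choose a match $\bar b'\bar c'$ for it in $Y$.

Put $b_0=b_0'=-\infty$ and $b_{n+1}=+\infty$. Put $b'_{n+1}=c'_1$, or $b'_{n+1}=+\infty$ if $m=0$. Let $i\le n$ be largest with $b_i\le b_i'$. Then $b'_{i+1}\le b_{i+1}$, so we can write
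$$Y_i=P+Y'+Q,\qquad\text{where }Y'=(b_i',b_{i+1}').$$
Let $D'=D$ if $i=0$, and let $D'$ be empty otherwise. Let $C'=C_0$ if $i=n$, and let $C'$ be empty otherwise. The match gives $Y'\approx_\beta D'+Y_i+C'$, so
$$Y_i\approx_\beta(P+D')+Y_i+(C'+Q).$$
By induction, $Y_i\approx_\beta P+D'+Y_i$. Therefore
$$(b_i,b_{i+1}')=P+Y'\approx_\beta P+D'+Y_i+C'\approx_\beta Y_i+C'.$$
Consider the tuple $b_1,\dots,b_i,b'_{i+1},\dots,b'_n,\bar c'$ in $Y$. Its intervals of index less than $i$ are $Y_0,\dots,Y_{i-1}$. The interval of index $i$ was just treated, and the later ones are those of $\bar b'\bar c'$. So this tuple matches the given tuple of $Y+C$.

By symmetry, every tuple in $D+Y$ has a match in $Y$. Now any tuple in $Y$ has a match in $(D+Y)+C$. Replacing the part in $D+Y$ by a match in $Y$ gives a match in $Y+C$. Thus $Y\approx_\gamma Y+C$, and symmetrically $Y\approx_\gamma D+Y$. ∎

Call $A$ *atomic* if $\mathrm{SR}(A)\le\lambda$. Then each orbit is defined by a formula of level below $\lambda$, namely a suitable disjunct of its $\Sigma_\lambda$ definition. A *$\lambda$-embedding* is a map $j:A\to B$ with $(A,\bar a)\approx_\lambda(B,j\bar a)$ for all tuples $\bar a$, including the empty one. The next lemma is the usual argument for prime models.

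**Lemma 4.4.** *Let $A$ be an atomic linear order, possibly with named points, and let $(A,\bar a)\approx_\lambda(B,\bar b)$. For each $a\in A$ there is $b\in B$ with $(A,\bar aa)\approx_\lambda(B,\bar bb)$. Consequently $A$ has a $\lambda$-embedding into $B$, and $A\cong B$ if $B$ is also atomic.*

*Proof.* Choose $\gamma<\lambda$ such that the $\approx_\gamma$-class of $\bar aa$ in $A$ is its orbit. Choose $b$ with $(A,\bar aa)\approx_\gamma(B,\bar bb)$. For $\gamma\le\gamma'<\lambda$ there is $a'$ with $(A,\bar aa')\approx_{\gamma'}(B,\bar bb)$. Then $\bar aa'$ is automorphic to $\bar aa$, so $(A,\bar aa)\approx_{\gamma'}(B,\bar bb)$. The consequences follow by going forth, or back and forth. ∎

**Lemma 4.5.** *If $B$ is a scattered atomic order, every $\lambda$-embedding $j:A\to B$ is onto.*

*Proof.* The pairs $(\bar a,\bar b)$ with $(A,\bar a)\approx_\lambda(B,\bar b)$ form a back-and-forth system. Indeed, new points of $B$ are matched by Lemma 4.4. A new point $a\in A$ is matched by $\sigma(ja)$, where $\sigma$ is an automorphism of $B$ taking $j\bar a$ to $\bar b$. Hence every finite part of $j$ extends to an isomorphism $A\to B$.

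Let $x\in B$. Since $B$ is scattered, there is a least $\varepsilon$ such that $x\sim_\varepsilon jc$ for some $c\in A$. Suppose $\varepsilon>0$. Then $\varepsilon=\rho+1$ for some $\rho$, and by symmetry we may assume $jc<x$.

Take an isomorphism $f:A\to B$ with $fc=jc$, and put $d=f^{-1}x$. Then $[jc,jd]\cong[c,d]\cong[jc,x]$. So $[jc,jd]$ and $[jc,x]$ meet the same finite number of $\rho$-blocks. It follows that $jd\sim_\rho x$, contradicting minimality. Hence $\varepsilon=0$, and $x$ is in the range of $j$. ∎

**Proposition 4.6.** *If $L$ is scattered and $(L,\bar p)$ is atomic, then every $\lambda$-embedding $j:L\to L$ is onto, whether or not it fixes $\bar p$.*

*Proof.* Suppose $x_0\notin j(L)$, and put $x_i=j^ix_0$. By symmetry assume $x_0<x_1$, so that the sequence is increasing. Each $j^i$ restricts to $\lambda$-embeddings $[a,b)\to[j^ia,j^ib)$. With $C=[x_0,x_1)$, we therefore have
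$$[x_i,x_{i+n})\approx_\lambda C\cdot n,$$
where $C\cdot n$ is the sum of $n$ copies of $C$.

Fix $k\ge3$ such that $[x_{k-3},x_k)$ contains no point of $\bar p$. Every subinterval $[u,v)$ of it is atomic. This follows from Lemma 2.1(b), since adding a first element, which is definable, preserves atomicity.

We claim that $C\cdot2\not\approx_\lambda C\cdot3$. By Lemma 4.4, the three intervals $[x_i,x_{i+1})$ with $k-3\le i<k$ have a common isomorphism type $C'$, and both $C'\cdot2$ and $C'\cdot3$ are atomic. If the claim failed, we would get $C'\cdot2\cong C'\cdot3$, and hence $C'\cdot2\cong C'\cdot4$. But a nonempty order $E$ with $E\cong E+E$ embeds $E+1+E$, and by iteration embeds $\mathbb Q$. This proves the claim.

Fix $\gamma<\lambda$ with $C\cdot2\not\approx_\gamma C\cdot3$. Then also $C\not\approx_\gamma C\cdot2$. Since $(L,x_0)\approx_\lambda(L,x_2)$, there is $a<x_0$ with $[a,x_0)\approx_\gamma[x_0,x_2)$. Put $a'=j^ka$, so that $[a',x_k)\approx_\gamma C\cdot2$. There are three cases.

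* If $a'\le x_{k-3}$, then $C\cdot2\approx_\gamma D+C\cdot2+C$ for some $D$. Lemma 4.3 gives $C\cdot2\approx_\gamma C\cdot3$, a contradiction.
* If $a'\ge x_{k-1}$, then $C\approx_\gamma[x_{k-1},x_k)\approx_\gamma D+C+C$ for some $D$. Lemma 4.3 gives $C\approx_\gamma C\cdot2$, a contradiction.
* Otherwise $[a',x_k)$ is atomic and contains $x_{k-1}$. By Lemma 4.5, $j^k$ maps $[a,x_0)$ onto it. So $j^{k-1}x_0=j^ky$ for some $y$. Then $x_0=jy$, a contradiction. ∎

*Proof of Theorem B.* By (S1), some $(L,\bar p)$ is atomic. Suppose $(L,\bar p)\approx_\lambda(L,\bar q)$. Lemma 4.4 gives a $\lambda$-embedding $L\to L$ taking $\bar p$ to $\bar q$. By Proposition 4.6 it is an automorphism.

So each tuple outside the orbit of $\bar p$ fails some formula of level below $\lambda$ that is true of $\bar p$. The conjunction $\pi$ of these countably many formulas is a $\Pi_\lambda$ definition of the orbit of $\bar p$.

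If a $\Sigma_\lambda$ formula $\varphi(\bar p,\bar x)$ defines the orbit of $\bar a$ over $\bar p$, then $\exists\bar y\,(\pi(\bar y)\wedge\varphi(\bar y,\bar x))$ defines the orbit of $\bar a$ in $L$. Thus $\mathrm{SR}(L)\le\lambda+1$, and $L$ has a $\Pi_{\lambda+2}$ Scott sentence. Now apply (S2). ∎

## 5. Coding words

We will build examples as words and then raise their complexity by substitution. Substitutions and delimiters are standard tools, used for example in [GR, GHH]. Here we need versions that waste no Hausdorff rank and that keep the letters hidden up to a prescribed level, including limit levels.

A *jump* of a word $V$ is a pair of adjacent elements of $\{-\infty\}+V+\{+\infty\}$. If $V$ is scattered, every nondegenerate closed interval of this extension contains a jump.

Let $H$ be nonempty and scattered, and let $m_1,m_2,\dots$ be finite and nonempty. These are either all words or all plain linear orders. For a scattered word $V$, form $\widehat V$ by replacing each point with letter $n$ by a copy of $m_n$, called its *marker*, and inserting a copy of $H$ into every jump. Then $\widehat V$ is scattered, and
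$$\widehat\emptyset=H,\qquad (V+\langle n\rangle+W)^{\wedge}=\widehat V+m_n+\widehat W.$$
We identify each point of $V$ with the first point of its marker.

These data form a *code of level $\gamma\ge1$* if:

* **(C1)** $\widehat V\le_{\gamma+1}H$ for every scattered word $V$;
* **(C2)** for each $n$, one $\Sigma_{\gamma+1}$ formula defines in every $\widehat V$ the set of points of $V$ with letter $n$;
* **(C3)** $\mathrm{SR}(H)\le\gamma+1$.

**Lemma 5.1.** *For a code of level $\gamma$, scattered words $V,W$, and $1\le k<\omega$:*

(a) *$\widehat V\cong\widehat W$ implies $V\cong W$.*

(b) *$V\le_kW$ implies $\widehat V\le_{\gamma+k}\widehat W$.*

(c) *$\mathrm{SR}(V,\bar p)\le k$ implies $\mathrm{SR}(\widehat V,\bar p)\le\gamma+k$. Here $\bar p$ may be empty.*

*Proof.* Part (a) follows from (C2).

Define the *support* of a tuple in $\widehat W$ to be the following finite subset of $W$. It contains each point whose marker meets the tuple. It also contains the ends, other than $\pm\infty$, of each jump whose copy of $H$ meets the tuple.

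(b) By (C1), $\widehat V\equiv_\gamma H\equiv_\gamma\widehat W$ for all $V,W$. So the statement holds for $k=0$, and we use induction on $k$.

Given a tuple in $\widehat W$ with support $\bar w$, choose $\bar v$ with $(W,\bar w)\le_{k-1}(V,\bar v)$. The resulting intervals satisfy $W_i\le_{k-1}V_i$. Copy the points that lie in markers to the corresponding markers of $\widehat V$.

If $\widehat{W_i}$ contains no point of the tuple, then $\widehat{W_i}\le_{\gamma+(k-1)}\widehat{V_i}$ by induction. Otherwise $W_i$ is empty and $\widehat{W_i}=H$. If $k\ge2$, then $V_i$ is also empty, and we copy the points. If $k=1$, then (C1) provides an answer in $\widehat{V_i}$ at level $\gamma$. Summing these answers proves (b).

(c) By (C2), the set $V$, each letter predicate, and the complement in $V$ of each letter predicate are $\Sigma_{\gamma+1}$-definable in $\widehat V$. By induction on $k$, every $\Sigma_k$-definable relation on $V$ is $\Sigma_{\gamma+k}$-definable in $\widehat V$.

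Let $\bar u$ be a tuple in $\widehat V$ with support $\bar v$. Consider the formula in $\bar x$ saying that there is $\bar y$ in the orbit of $\bar v$ in $(V,\bar p)$ such that:

* the coordinates of $\bar x$ corresponding to marker points of $\bar u$ occupy the same positions in the corresponding markers of $\bar y$;
* for each copy of $H$ meeting $\bar u$, the corresponding coordinates of $\bar x$ lie in the corresponding interval between markers of $\bar y$ (or $\pm\infty$), and satisfy there the formula from (C3) for the orbit of that part of $\bar u$.

The other points of a marker are located from its first point by the $\Pi_1$ adjacency relation. Relativizing to an interval with named ends does not raise complexity. So this formula is $\Sigma_{\gamma+k}$, and it holds of $\bar u$.

Every automorphism of $(V,\bar p)$ extends to $\widehat V$, and the extension can be modified by arbitrary automorphisms of the copies of $H$. Hence every solution of the formula is in the orbit of $\bar u$ over $\bar p$. ∎

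For $\delta\ge1$, call $H$ *$\delta$-full* if it is a single $\delta$-block and all its nonempty initial and final segments have rank $\delta$.

**Lemma 5.2.** *If $H$ is $\delta$-full, the $\delta$-blocks of $\widehat V$ are the markers and the inserted copies of $H$. If moreover $V$ is infinite, then $r(\widehat V)=\delta+r(V)$.*

*Proof.* For $x<y$, we have $x\sim_\delta y$ iff $r([x,y])<\delta$. If $x$ and $y$ lie in different summands, then $[x,y]$ contains a nonempty initial or final segment of a copy of $H$. This proves the first statement. So $\widehat V/{\sim_\delta}$ is $V$ with one point added in each jump. For infinite $V$, this order is infinite and has the same quotient by $\sim_1$ as $V$. Hence it has the same rank as $V$. ∎

**Lemma 5.3.** *There is a code of level $1$, written $V\mapsto\widetilde V$, whose values are words and whose $H$ is $1$-full.*

*Proof.* Let $H=\cdots121212\cdots$, of order type $\zeta$. Let $m_n=11\,2^n\,11$, where $2^n$ denotes $n$ consecutive letters $2$.

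For (C1), copy a tuple of $H$ into any inserted copy of $H$. The bounded intervals are unchanged. The unbounded intervals of $H$ contain every finite word over $\{1,2\}$ as a subword, so they are $\le_1$ the corresponding intervals of $\widetilde V$.

By Lemma 5.2, a finite factor of $\widetilde V$ lies inside one marker or one copy of $H$. So the factors equal to $m_n$ are exactly the markers of the letter $n$. Being the first point of such a factor is $\Sigma_2$, which gives (C2).

Orbits in $H$ are determined by order, letters and finite distances, which gives (C3). ∎

**Proposition 5.4.** *For every $\delta\ge1$ there is a $\delta$-full linear order $H_\delta$ which, with the $n$-element chain as $m_n$, forms a code of level $2\delta$.*

We write $V[\delta]$ for the linear order $\widehat V$ given by this code.

*Proof.* Let $\mathcal C_\varepsilon$ be the class of orders isomorphic to $V[\varepsilon]$ for some scattered word $V$. We use the following observation.

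$(*)$ Replace each letter $n$ of a scattered word $V$ by the chain $n$, and insert an order $V_J[\varepsilon]$ into each jump $J$. The result is $V'[\varepsilon]$, where $V'$ is obtained from $V$ by inserting the word $V_J$ into each $J$.

This holds because the jumps of $V'$ are exactly the jumps of the words $V_J$. In particular, $\mathcal C_\varepsilon$ is closed under finite, $\omega$-, $\omega^*$- and $\zeta$-sums with a nonempty finite chain placed between consecutive terms. Also, $H_\delta\in\mathcal C_\varepsilon$ implies $\mathcal C_\delta\subseteq\mathcal C_\varepsilon$.

*Construction.* Fix a word $U$ of order type $\zeta$ in which every finite word occurs as a factor arbitrarily far to the left and to the right. We define scattered $\delta$-full orders $H_\delta$ with $H_\delta\in\mathcal C_\varepsilon$ for all $1\le\varepsilon\le\delta$.

Let $H_1=\zeta$ and $H_{\varepsilon+1}=U[\varepsilon]$. By Lemma 5.2, the $\varepsilon$-blocks of $H_{\varepsilon+1}$ are arranged in type $\zeta$, so it is $(\varepsilon+1)$-full.

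For limit $\delta$, choose $1\le\delta_0<\delta_1<\cdots$ cofinal in $\delta$. We have $H_{\delta_{i+1}}\cong W[\delta_i]$ for some $W$. This $W$ is infinite, since otherwise the rank would be $\delta_i$. Choosing two adjacent points of $W$, we can write
$$H_{\delta_{i+1}}=X_i+a_i+H_{\delta_i}+b_i+Y_i,$$
where $X_i,Y_i\in\mathcal C_{\delta_i}$ and $a_i,b_i$ are nonempty finite chains. Let $H_\delta$ be the union along these convex inclusions. For every $i$,
$$H_\delta=\cdots+X_{i+1}+a_{i+1}+X_i+a_i+H_{\delta_i}+b_i+Y_i+b_{i+1}+Y_{i+1}+\cdots.$$
By $(*)$, $H_\delta\in\mathcal C_{\delta_i}$ for every $i$. Any two points lie in some $H_{\delta_i}$, and $X_i,Y_i$ have rank at least $\delta_i$. So $H_\delta$ is $\delta$-full.

*Conditions (C2) and (C3).* By Lemma 5.2, the markers of the letter $n$ are exactly the $\delta$-blocks of size $n$. Being the first point of such a block is $\Sigma_{2\delta+1}$, which gives (C2). By Theorem C, $H_\delta$ has a $\Pi_{2\delta+2}$ Scott sentence, which gives (C3).

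*Condition (C1).* We use induction on $\delta$. Write $V[\delta]=X+H_\delta+Y$, displaying one inserted copy of $H_\delta$. We answer each tuple of $H_\delta$ by itself in this copy. It suffices to show that
$$T\le_{2\delta}T+Y\tag{1}$$
for final segments $T$ of $H_\delta$ that begin arbitrarily far to the right, together with the mirror statement for $X$. The two proofs are symmetric. We may assume $Y$ is nonempty, so $Y=n+V'[\delta]$ for some $n$ and $V'$.

If $\delta=1$, take $T\cong\omega$. Since $Y$ has no last element, Lemma 4.1 gives (1).

Suppose $\delta=\varepsilon+1$ with $\varepsilon\ge1$. Take $T=R[\varepsilon]$, where $R$ is a final segment of $U$ of type $\omega$. By $(*)$,
$$T+Y=R'[\varepsilon],\qquad R'=R+\langle n\rangle+V'',$$
where $V''$ is $V'$ with $U$ inserted into every jump.

We claim that $R\le_2R'$. Given a tuple in $R'$, keep its points in $R$. Send its remaining points to consecutive points further to the right in $R$ with the same letters. In $R'$, the interval containing a tail of $R$ and the last interval each contain a tail of a copy of $U$. So they contain every finite word, and are $\le_1$ every word. Each other interval is answered by itself or by the empty word. This proves the claim. Lemma 5.1(b), for the code of level $2\varepsilon$, now gives (1).

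If $\delta$ is a limit, take $T=T_i=Y_i+b_{i+1}+Y_{i+1}+\cdots$. For $l\ge i$, both $T_l$ and $T_l+Y$ belong to $\mathcal C_{\delta_l}$. By (C1) for $\delta_l$, they are $\equiv_{2\delta_l}$-equivalent. Adding the same initial part to both gives $T_i\equiv_{2\delta_l}T_i+Y$. This holds for all $l\ge i$, so (1) follows. ∎

## 6. Proof of Theorem A

### 6.1. Examples of small rank

Let $A=a_0a_1a_2\cdots$ be a word of type $\omega$ in which every odd letter occurs infinitely often and every even letter occurs exactly once. Let $B=\cdots b_2b_1b_0$ be a word of type $\omega^*$ with only odd letters, in which $1$ occurs infinitely often and every other odd letter occurs exactly once. Put
$$V_2=A+\langle1\rangle,\qquad V_3=A+\langle1\rangle+B,$$
and in each case let $p$ be the displayed point with letter $1$.

**Lemma 6.1.**

(a) *$\mathrm{SR}(A)$, $\mathrm{SR}(V_2,p)$ and $\mathrm{SR}(V_3,p)$ are at most $1$, and $\mathrm{SR}(V_2)\le2$.*

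(b) *$V_2\le_2A$ and $V_3\le_3A+B$. Neither pair is isomorphic.*

*Proof.* (a) Given $i$, choose $N\ge i$ with $a_N$ even. The word $a_0\cdots a_N$ has exactly one embedding into $A$. So the $i$-th point of $A$ is existentially definable. The same argument applies to $B$, using the odd letters greater than $1$. Relativizing to the two sides of $p$ gives the bounds with a parameter. In $V_2$ the point $p$ is last, hence $\Pi_1$-definable, so $\mathrm{SR}(V_2)\le2$.

(b) In each pair the underlying orders are not isomorphic. Let $A'$ be any nonempty final segment of $A$. Since every odd letter occurs cofinally in $A'$,
$$A'\le_1A'+Z\quad\text{for every word }Z\text{ with only odd letters.}\tag{2}$$
Answering each tuple of $A$ by itself and using (2), we get $V_2\le_2A$.

Likewise, answer each tuple of $A+B$ by itself in $V_3$. Only one interval changes, so it remains to show
$$A'+B'\le_2A'+\langle1\rangle+B'$$
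for a nonempty final segment $A'$ of $A$ and a nonempty initial segment $B'$ of $B$.

Take a tuple on the right, which we may assume contains $p$. Keep all its other points. Replace $p$ by a point $p'\in B'$ with letter $1$, lying to the left of all the points of the tuple in $B'$. By (2), the interval ending at $p$ is $\le_1$ the interval ending at $p'$. The interval starting at $p$ contains the interval starting at $p'$, so it is $\le_1$ that interval. All other intervals are unchanged. ∎

**Proposition 6.2.** *For every $\delta\ge1$, the following scattered linear orders have the stated ranks and complexities.*

| Order | Hausdorff rank | Scott complexity |
|---|---|---|
| $W[\delta]$, for any infinite scattered word $W$ with $\mathrm{SR}(W)\le1$ | $\delta+r(W)$ | $\Pi_{2\delta+2}$ |
| $V_2[\delta]$ | $\delta+1$ | $d\text{-}\Sigma_{2\delta+2}$ |
| $V_3[\delta]$ | $\delta+1$ | $\Sigma_{2\delta+3}$ |
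| $\widetilde{V_3}[\delta]$ | $\delta+2$ | $\Sigma_{2\delta+4}$ |

*Proof.* The ranks come from Lemma 5.2.

We first show that $V[\delta]$ has no $\Sigma_{2\delta+2}$ Scott sentence when $V$ is infinite. Otherwise $\mathrm{SR}(V[\delta],\bar q)\le2\delta$ for some $\bar q$. Since $V$ is infinite, there are $v<v'$ in $V$ such that $V_0=(v,v')$ is nonempty and the interval $V_0[\delta]$ between their markers misses $\bar q$. By Lemma 2.1, $V_0[\delta]$ has a $\Pi_{2\delta+1}$ Scott sentence. Then (C1) gives $V_0[\delta]\cong H_\delta=\emptyset[\delta]$, contradicting Lemma 5.1(a).

We now apply Lemma 5.1, Lemma 6.1 and (S1) to each row.

1. We have $\mathrm{SR}(W[\delta])\le2\delta+1$. So $W[\delta]$ has a $\Pi_{2\delta+2}$ Scott sentence, and by the above it has no $\Sigma_{2\delta+2}$ one.

2. We have $\mathrm{SR}(V_2[\delta],p)\le2\delta+1$ and $\mathrm{SR}(V_2[\delta])\le2\delta+2$. By (S2) there is a $d\text{-}\Sigma_{2\delta+2}$ Scott sentence. By the above there is no $\Sigma_{2\delta+2}$ one. There is no $\Pi_{2\delta+2}$ one, because $V_2[\delta]\le_{2\delta+2}A[\delta]$ and these orders are not isomorphic.

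3. We have $\mathrm{SR}(V_3[\delta],p)\le2\delta+1$, so there is a $\Sigma_{2\delta+3}$ Scott sentence. There is no $\Pi_{2\delta+3}$ one, because $V_3[\delta]\le_{2\delta+3}(A+B)[\delta]$ and these orders are not isomorphic.

4. The code of level $1$ gives $\mathrm{SR}(\widetilde{V_3},p)\le2$ and $\widetilde{V_3}\le_4\widetilde{A+B}$, and these two words are not isomorphic. Now apply the code of level $2\delta$ as in row 3. This gives a $\Sigma_{2\delta+4}$ Scott sentence and excludes a $\Pi_{2\delta+4}$ one. ∎

For example, the rank $2$ order
$$V_3[1]=(\zeta+a_0+\zeta+a_1+\cdots)+1+(\cdots+b_1+\zeta+b_0+\zeta)$$
has Scott complexity $\Sigma_5$.

### 6.2. Raising the rank

Fix $\alpha\ge2$ and write $\alpha=1+\rho$, so $\rho\ge1$. Let $W$ be a word of order type $\omega^\rho$ with pairwise distinct letters and first letter $1$. Put $P=W[1]$. By Proposition 6.2, $P$ has rank $\alpha$ and complexity $\Pi_4$. By Lemma 5.1(a), varying the letters gives $2^{\aleph_0}$ non-isomorphic such orders $P$.

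**Lemma 6.3.** *Suppose $\mathrm{SC}(L)$ is $d\text{-}\Sigma_\beta$ with $\beta\ge4$, or is $\Sigma_\beta$ or $\Pi_\beta$ with $\beta\ge5$. Then $\mathrm{SC}(L+1+P)=\mathrm{SC}(L)$. Moreover, $L+1+P$ determines $P$ up to isomorphism among the orders $P$ above.*

*Proof.* For any order $M$, let $s$ be the displayed point of $M+1+P$. The order $P$ begins with $\zeta+1+\zeta$. Let $t$ be the middle point of this initial segment. All later markers have at least two points. So $(s,t)$ is the unique pair $(x,y)$ with $x<y$ such that:

* $y$ has neither an immediate predecessor nor an immediate successor, and every $z>y$ has at least one of these;
* $x$ has no immediate successor, and every $z\in(x,y)$ has one.

These conditions form a $\Pi_3$ formula $\varphi(x,y)$ that does not depend on $M$ or $W$. Hence $M+1+P$ determines both $M$ and $P$.

Write a Scott sentence for $L$ of least complexity as $\sigma\wedge\pi$, with $\sigma\in\Sigma_\beta$ and $\pi\in\Pi_\beta$. In the $\Sigma_\beta$ and $\Pi_\beta$ cases, take the other conjunct to be trivial. Let $\pi_P$ be a $\Pi_4$ Scott sentence for $P$. With superscripts denoting relativization, the axioms of linear orders together with
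$$\exists x,y\,\bigl(\varphi(x,y)\wedge\sigma^{<x}\bigr)\ \wedge\ \forall x,y\,\bigl(\varphi(x,y)\to\pi^{<x}\wedge\pi_P^{>x}\bigr)$$
form a Scott sentence for $L+1+P$.

The first conjunct is $\Sigma_\beta$, and it is $\Sigma_4$ if $\sigma$ is trivial. The second is $\Pi_\beta$, and it is $\Pi_4$ if $\pi$ is trivial. So this sentence lies in the class $\mathrm{SC}(L)$.

Conversely, by Lemma 2.1(a), if $L+1+P$ has a $\Sigma_\beta$ or $\Pi_\beta$ Scott sentence, then $L$ has one in the same class. Hence the two complexities agree. ∎

### 6.3. Conclusion

Let $\alpha\ge2$.

*Only the listed complexities occur.* Theorem C bounds the complexity of a rank $\alpha$ order by $d\text{-}\Sigma_{2\alpha+1}$. Proposition 4.2 excludes $\Sigma_4$ and all classes of level below $4$. Fact (S3) excludes $\Sigma_\lambda$ and $d\text{-}\Sigma_\lambda$. Theorem B excludes $\Sigma_{\lambda+2}$.

*All the listed complexities occur.* The orders $P$ of §6.2 give $2^{\aleph_0}$ examples for $\Pi_4$. For any other listed class $\Gamma$, it suffices to find one scattered $L$ with $r(L)\le\alpha$ and $\mathrm{SC}(L)=\Gamma$. By Lemma 6.3, the orders $L+1+P$ then give $2^{\aleph_0}$ examples of rank exactly $\alpha$. Let $\beta$ be the level of $\Gamma$.

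* Suppose $\beta=\lambda$ is a limit. Then $\lambda\le\alpha$ and $\Gamma=\Pi_\lambda$. Use (K2).
* Suppose $\beta=2\delta+1$, so $2\le\delta\le\alpha$. For $\Pi_\beta$ and $d\text{-}\Sigma_\beta$, use (K1). For $\Sigma_\beta$, use (K3) if $\delta$ is a limit. If $\delta=\varepsilon+1$, use $V_3[\varepsilon]$, which has rank $\delta$.
* Suppose $\beta=2\delta+2$, so $1\le\delta<\alpha$. For $\Pi_\beta$ and $d\text{-}\Sigma_\beta$, use $A[\delta]$ and $V_2[\delta]$. For $\Sigma_\beta$, the restrictions in Theorem A(3) say that $\delta=\varepsilon+1$ with $\varepsilon\ge1$, and we use $\widetilde{V_3}[\varepsilon]$. All three orders have rank $\delta+1\le\alpha$.

This proves Theorem A. ∎

## References

Numbering in citations follows the arXiv versions where these are listed.

* **[A]** C. J. Ash, *Recursive labelling systems and stability of recursive structures in hyperarithmetical degrees*, Trans. Amer. Math. Soc. 298 (1986).
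* **[AGHT]** R. Alvir, N. Greenberg, M. Harrison-Trainor, D. Turetsky, *Scott complexity of countable structures*, J. Symb. Log. 86 (2021).
* **[AK]** C. J. Ash, J. F. Knight, *Computable Structures and the Hyperarithmetical Hierarchy*, Elsevier, 2000.
* **[AKM]** R. Alvir, J. F. Knight, C. McCoy, *Complexity of Scott sentences*, Fund. Math. 251 (2020).
* **[AR]** R. Alvir, D. Rossegger, *The complexity of Scott sentences of scattered linear orders*, J. Symb. Log. 85 (2020); arXiv:1810.11423.
* **[FZ]** A. Frolov, M. Zubkov, *On categoricity of scattered linear orders of constructive ranks*, Arch. Math. Logic.
* **[GHH]** D. Gonzalez, M. Harrison-Trainor, M.-C. Ho, *Scott analysis, linear orders and almost periodic functions*, arXiv:2406.01836.
* **[GM]** D. Gonzalez, A. Montalbán, *The ω-Vaught's conjecture*, arXiv:2211.02156.
* **[GR]** D. Gonzalez, D. Rossegger, *Scott sentence complexities of linear orderings*, J. Symb. Log. (online 2024); arXiv:2305.07126.
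* **[Mc]** C. McCoy, *$\Delta^0_2$-categoricity in Boolean algebras and linear orderings*, Ann. Pure Appl. Logic 119 (2003).
* **[Mi]** A. W. Miller, *On the Borel classification of the isomorphism class of a countable model*, Notre Dame J. Formal Logic 24 (1983).
* **[Mo15]** A. Montalbán, *A robuster Scott rank*, Proc. Amer. Math. Soc. 143 (2015).
* **[N]** M. Nadel, *Scott sentences and admissible sets*, Ann. Math. Logic 7 (1974).
* **[V]** R. Vaught, *Invariant sets in topology and logic*, Fund. Math. 82 (1974).
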